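# The derived Albanese functor with integral coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayoub and Barbieri-Viale proved that, with rational coefficients, the derived category of 1-motivic sheaves is a reflective subcategory of Voevodsky's effective motives. We prove an integral version for Nisnevich motives over any perfect field, inverting only the characteristic. The subcategory is generated by semi-abelian group schemes. Over $\mathbb C$ it is the smallest reflective localizing subcategory containing the motives of curves, and curves alone generate a reflective subcategory only with rational coefficients.

## 1. Introduction

Let $k$ be a perfect field of exponential characteristic $p$, and let $\mathbb Z[1/p]\subset\Lambda\subset\mathbb Q$ be a ring. Write $\mathrm{NST}$ for the Nisnevich sheaves of $\Lambda$-modules with transfers on $\mathrm{Sm}/k$, and $\mathrm{HI}$ for the homotopy invariant ones. Let $\mathrm{DM}\subset D(\mathrm{NST})$ be the unbounded category of effective motives. Let $\mathrm{DM}_{\le n}$ be the localizing subcategory generated by the $M(X)$ with $\dim X\le n$. A full subcategory is *reflective* if its inclusion has a left adjoint.

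### Known results

Ayoub and Barbieri-Viale [ABV, Theorem 2.4.1] construct an adjunction
$$\mathrm{LAlb}:\mathrm{DM}\rightleftarrows D(\mathrm{HI}^{\text{ét}}_{\le1}):\mathrm R\iota,$$
where $\mathrm{HI}^{\text{ét}}_{\le1}$ is their category of étale 1-motivic sheaves. **For $\Lambda=\mathbb Q$** they prove that $\mathrm R\iota$ is fully faithful with image $\mathrm{DM}_{\le1}$. For geometric motives this is due to Voevodsky, Orgogozo and Barbieri-Viale–Kahn [V1, Or, BK]. The later relative and logarithmic versions [PL, BMS] are also rational. The best integral results I know are the following.

- Barbieri-Viale and Kahn [BK] embed the derived category of 1-motives into *étale* geometric motives over $\mathbb Z[1/p]$. They show that this embedding has no left adjoint.
- Vologodsky [Vo] constructs a $\mathbb Z[1/p]$-linear adjunction between a bounded derived category of 1-motives and geometric "Galois motives", which lie in a quotient of $\mathrm{DM}$. He leaves full faithfulness open.
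- Park [Pa] defines and computes an integral object $\mathrm{LAlb}(X)$ for smooth $X$ over an algebraically closed field.
- Molokov and Vologodsky [MoV] prove, in characteristic zero, that $\mathrm{RHom}(G,\mathbb Z)=0$ for connected commutative algebraic groups $G$, and that $\mathrm{RHom}(A,B)=\mathrm{Hom}(A,B)$ for abelian varieties.

### New results

Let $\mathcal G$ be the category of smooth commutative $k$-group schemes $G$ such that $G^0$ is semi-abelian and $\pi_0(G)(\bar k)$ is finitely generated. Each $G$ defines a sheaf $G_\Lambda=G\otimes\Lambda\in\mathrm{HI}$.

Let $\mathrm{HI}_1\subset \mathrm{HI}$ consist of the cokernels of maps between direct sums of such sheaves. Let $\mathrm{DM}_1\subset\mathrm{DM}$ be the localizing subcategory generated by the $G_\Lambda$. Following [ABV], call a smooth scheme $X$ *NS-local* if $\mathrm{NS}(X_{\bar k})=0$.

**Theorem A.** *For every $k$ and $\Lambda$ as above:*

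1. *$\mathrm{HI}_1$ is a Grothendieck abelian category, closed in $\mathrm{HI}$ under kernels, cokernels, extensions and sums. The functor $D(\mathrm{HI}_1)\to\mathrm{DM}$ is fully faithful. Its image is $\mathrm{DM}_1$, and consists of the complexes whose homology sheaves lie in $\mathrm{HI}_1$.*
2. *This functor has a left adjoint $L$, which preserves compact objects. If $X$ is NS-local, then $LM(X)=\mathrm{Alb}(X)_\Lambda$. Thus*
$$\mathrm{Hom}_{\mathrm{DM}}(\mathrm{Alb}(X)_\Lambda,K[i])\cong H^i_{\mathrm{Nis}}(X,K)\qquad(K\in\mathrm{DM}_1,\ i\in\mathbb Z).$$
3. *$\mathrm{DM}_{\le1}\subset\mathrm{DM}_1$, with equality if $\Lambda=\mathbb Q$. The functor $\mathrm{LAlb}$ of [ABV] is the étale sheafification of $L$, and $\mathrm R\iota$ is fully faithful for every $\Lambda$.*

In characteristic zero one may take $\Lambda=\mathbb Z$. The next theorem shows that the passage from $\mathrm{DM}_{\le1}$ to $\mathrm{DM}_1$ is forced.

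**Theorem B.** *Let $k=\mathbb C$.*

1. *$\mathrm{DM}_1$ is the smallest reflective localizing subcategory of $\mathrm{DM}$ containing $\mathrm{DM}_{\le1}$.*
2. *$\mathrm{DM}_{\le n}$ is reflective if and only if $n=0$, or $n=1$ and $\Lambda=\mathbb Q$.*

*The negative assertion for $n\ge2$ holds over every field of characteristic zero.*

The positive cases of B(2) are in [ABV]. The obstruction for $n\geq 2$ is Voevodsky's; the proof in [ABV, §2.5] needs $k$ algebraically closed of infinite transcendence degree over $\mathbb Q$. Our negative result for $n=1$ uses the recent preprint [ES], and nothing else depends on it. We do not treat $p$-torsion in characteristic $p$.

### Method

The construction of $L$ adapts the use of NS-local schemes in [ABV]. The main difficulty is full faithfulness. Rationally, every semi-abelian variety is a summand of the motive of a curve, but this fails integrally.

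We prove instead that $L$ inverts $\Lambda_{tr}(Y)\to\mathrm{Alb}(Y)_\Lambda$ *viewed as a map of sheaves of sets* (Theorem 4.5). A bar resolution then gives the linear statement. The geometric step compares $\mathrm{Sym}^dY$ with a smooth Weil restriction. Stratifying symmetric powers by stabilizers goes back to Voevodsky [V2]. Smooth moduli of finite schemes are used in a related way in [BE].

Derived categories are regarded as stable $\infty$-categories. We use freely the standard results of [MVW]: homotopy invariance of cohomology, Gysin triangles, and the agreement of Zariski with Nisnevich sheafification and cohomology for homotopy invariant presheaves with transfers.

## 2. Construction of $L$

### Classical facts

**(A1)** Every smooth $X$ has a universal morphism $\mathrm{alb}_X:X\to\mathrm{Alb}\,X$ to an object of $\mathcal G$. It commutes with algebraic extensions of $k$. The functor $\mathrm{Alb}$ is $\mathbb A^1$-invariant and extends additively to finite correspondences. Over $\bar k$, for pointed connected $X$, we have $\mathrm{Alb}\,X=\mathbb Z\times\mathrm{Alb}^0X$, and $\mathrm{Alb}^0$ commutes with products. See [SS, BK].

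**(A2)** For $X$ smooth and connected over $\bar k$, pull-back identifies $\mathrm{Ext}(\mathrm{Alb}^0X,\mathbb G_m)$ with the group $\mathrm{Pic}^0X$ of algebraically trivial classes (compare [ABV, 2.4.5]).

Indeed, injectivity is the universal property. Every extension comes from $\mathrm{Pic}^0$ of the abelian quotient $B_X$ of $\mathrm{Alb}^0X$. Conversely, an algebraically trivial class is a difference of two fibres of a line bundle on $X\times C$, with $C$ a smooth projective curve. It is therefore pulled back from an algebraically trivial class on a component of $\mathrm{Pic}_C$.

**(A3)** For smooth connected varieties over $\bar k$, Weil's theory of divisorial correspondences [La, VI §2] gives, functorially,
$$\mathrm{NS}\Big(\prod_i X_i\Big)=\bigoplus_i\mathrm{NS}(X_i)\oplus\bigoplus_{i<j}\mathrm{Hom}(B_{X_i},B_{X_j}^\vee).$$
For an abelian variety $B$, the group $\mathrm{NS}(B)$ is that of symmetric homomorphisms $B\to B^\vee$ [Mu, §§20, 23]. A semi-abelian variety has the same Néron–Severi group as its abelian quotient.

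**(A4)** Every smooth scheme is covered by affine NS-local opens [ABV, proof of 2.4.6]. NS-locality is preserved by open subsets, finite disjoint unions, and products with $\mathbb A^1$ or $\mathbb G_m$.

### Residues

Let $U$ be a dense open subset of a smooth scheme $X$. Put
$$P_{X,U}=\prod_{x\in X^{(1)}\setminus U}P_x,\qquad P_x=R_{k_x/k}\mathbb G_m,$$
where $k_x$ is the algebraic closure of $k$ in $k(x)$. The characters of this torus are the divisors on $X_{\bar k}$ supported outside $U_{\bar k}$. The Gysin isomorphism gives
$$H^1_{X\setminus U}(X,G)=\bigoplus_xG_{-1}(k(x))=\mathrm{Hom}(P_{X,U},G)\qquad(G\in\mathcal G).\tag{1}$$

By Yoneda, the boundary map $G(U)\to H^1_{X\setminus U}(X,G)$ defines a homomorphism $\partial:P_{X,U}\to\mathrm{Alb}\,U$. It commutes with algebraic extensions of $k$. It is functorial in the pair $(X,U)$, a map of pairs acting on characters by pull-back of divisors.

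**Lemma 2.1.** *The cokernel of $\partial$ is $\mathrm{Alb}\,X$. The character group of $\ker\partial$ is the subgroup of $\mathrm{NS}(X_{\bar k})$ generated by the divisors outside $U_{\bar k}$.*

*Proof.* We may assume $k=\bar k$. Let $T$ be the image of $\partial$. The exact sequences $0\to G(X)\to G(U)\to H^1_{X\setminus U}(X,G)$ show that $\mathrm{Alb}\,X=\mathrm{Alb}\,U/T$.

Let $G$ be an extension of $\mathrm{Alb}\,X$ by $\mathbb G_m$. Homomorphisms $\psi:\mathrm{Alb}\,U\to G$ over $\mathrm{Alb}\,X$ correspond to trivializations over $U$ of the associated line bundle on $X$. The character $\psi\partial$ is the divisor of the trivialization. Every character of $T$ extends to such a $\psi$, by push-out. By (A2), the characters of $T$ are therefore exactly the algebraically trivial divisors supported outside $U$. ∎

### An auxiliary abelian category

Let $\mathrm{Mod}(\mathcal G)$ be the category of additive functors from $\mathcal G^{op}$ to $\Lambda$-modules. For such a functor $\Phi$, let $\rho\Phi\in\mathrm{HI}$ be the sheafification of $X\mapsto\Phi(\mathrm{Alb}\,X)$.

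The functor $\rho$ is exact and preserves colimits. Hence the Serre quotient
$$\mathcal A=\mathrm{Mod}(\mathcal G)/\ker\rho$$
is a Grothendieck category, and $\rho:\mathcal A\to\mathrm{HI}$ is exact, faithful and colimit-preserving.

Let $[G]\in\mathcal A$ be the image of $\mathrm{Hom}(-,G)\otimes\Lambda$, so that $\rho[G]=G_\Lambda$. For $\Phi\in\mathcal A$, write $\Phi(G)=\mathrm{Hom}_{\mathcal A}([G],\Phi)$. This describes the right adjoint of the quotient functor, so $\rho\Phi$ is still the sheafification of $X\mapsto\Phi(\mathrm{Alb}\,X)$.

**Lemma 2.2.** *Let $X$ be NS-local and $\Phi\in\mathcal A$. Then $\Phi(\mathrm{Alb}\,X)=(\rho\Phi)(X)$. If $\Phi$ is injective, then $H^i(X,\rho\Phi)=0$ for $i>0$.*

*Proof.* Assume $X$ connected, and let $\emptyset\ne U\subset V\subset X$ be open. By Lemma 2.1,
$$0\to P_{V,U}\to\mathrm{Alb}\,U\to\mathrm{Alb}\,V\to0$$
is an exact sequence of group schemes. By Hilbert 90 it is exact in $\mathrm{HI}$, hence in $\mathcal A$. Applying $\Phi$ and passing to the colimit over $U$ gives an exact sequence
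$$0\to\Phi(\mathrm{Alb}\,V)\to\varinjlim_U\Phi(\mathrm{Alb}\,U)\to\bigoplus_{x\in V^{(1)}}\Phi(P_x).$$

As functors of $V$, the last two terms are flasque Zariski sheaves. So the first term is a sheaf, which proves the first claim. If $\Phi$ is injective, the last map is surjective for every $V$, which proves the second. ∎

**Proposition 2.3.** *The functor $\rho:D(\mathcal A)\to\mathrm{DM}$ preserves colimits and has a left adjoint $L$. For NS-local $X$ we have $LM(X)=[\mathrm{Alb}\,X]$, and the unit is $\mathrm{alb}_X$. These objects, with $X$ affine, generate $D(\mathcal A)$.*

*Proof.* Colimits are preserved because $\rho$ is exact and preserves sums.

Represent an object of $D(\mathcal A)$ by a K-injective complex $I$ with injective terms. By Lemma 2.2, $\rho I$ is a complex of $\Gamma(X,-)$-acyclic sheaves. Since $X$ has finite cohomological dimension,
$$\mathrm{RHom}([\mathrm{Alb}\,X],I)=(\rho I)(X)=\mathrm{RHom}_{\mathrm{DM}}(M(X),\rho I).$$
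So the left adjoint is defined on $M(X)$. These motives generate $\mathrm{DM}$ by (A4), so it is defined everywhere. The last assertion follows from the same formula, because $\rho$ is conservative. ∎

Write $LX=LM(X)$. For $U\subset X$ open, write $M(X,U)=\mathrm{cone}(M(U)\to M(X))$ and $L(X,U)=LM(X,U)$.

**Lemma 2.4.** *Let $U$ be dense and open in a smooth scheme $X$.*

(a) *If $X\setminus U$ has codimension at least $2$, then $L(X,U)=0$.*

(b) *$L(X,U)\cong[P_{X,U}][1]$, naturally in the pair. If $U$ is NS-local, then $LX$ is naturally the cone of $\partial$.*

(c) *If a morphism $f:X\to X'$ of smooth schemes induces isomorphisms on $\mathrm{Alb}$ and on $\mathrm{NS}$ over $\bar k$, then $Lf$ is invertible.*

*Proof.* We have $\mathrm{Alb}(Z\times\mathbb G_m)=\mathrm{Alb}\,Z\times R_{\pi_0Z/k}\mathbb G_m$. For NS-local $Z$ it follows that
$$L(M(Z)(1)[1])=[R_{\pi_0Z/k}\mathbb G_m],\qquad L(M(Z)(2))=0.$$
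By generation, $L$ kills all twofold Tate twists. Stratifying $X\setminus U$ by smooth subschemes and using Gysin triangles gives (a).

For (b), use (a) to assume that $Z=X\setminus U$ is a smooth NS-local divisor. The Gysin isomorphism shows that $L(X,U)[-1]\cong[P]$, with $P=P_{X,U}$. Since $P$ is a summand of $\mathrm{Alb}(Z\times\mathbb G_m)$, Lemma 2.2 gives $\mathrm{Hom}([P],[G])=\mathrm{Hom}(P,G)\otimes\Lambda$. By adjunction,
$$\mathrm{Hom}(L(X,U)[-1],[G])=H^1_{X\setminus U}(X,G_\Lambda).$$
Now (1) and Yoneda make the isomorphism natural and identify the boundary map with $\partial$.

For (c), we may assume $X$ and $X'$ connected. Choose dense NS-local opens $U$, $U'$ with $f(U)\subset U'$. By Lemma 2.1, $f$ induces isomorphisms on the kernel and cokernel of $\partial$. Hence
$$0\to P_{X,U}\to\mathrm{Alb}\,U\times P_{X',U'}\to\mathrm{Alb}\,U'\to0$$
is an exact sequence of group schemes. It is exact in $\mathcal A$ by Hilbert 90, and we conclude by (b). ∎

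## 3. Quotients by finite groups

Let $\mathcal H$ be the $\infty$-category of simplicial presheaves on $\mathrm{Sm}/k$, localized at the Nisnevich stalkwise equivalences. There is an adjunction
$$F:\mathcal H\rightleftarrows D(\mathrm{NST})_{\ge0}:\Omega,$$
where $\Omega$ is the forgetful functor and $F(X)=\Lambda_{tr}(X)$ for smooth $X$. Looking at stalks shows that $\Omega$ is conservative and preserves filtered colimits and geometric realizations.

For $\mathcal X\in\mathcal H$, let $M(\mathcal X)$ be the $\mathbb A^1$-localization of $F\mathcal X$, and put $L\mathcal X=LM(\mathcal X)$. A map inverted by $L$ is an *$L$-equivalence*. These maps are stable under colimits.

A possibly singular scheme defines an object of $\mathcal H$ through its functor of points. The resulting motive is $\mathbb A^1$-invariant. It satisfies Nisnevich excision, because a Nisnevich square pulls back to a Nisnevich square over any smooth scheme.

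We use the "fundamental square" theorem of Hoyois–Kelly–Østvær [HKØ, §§3–4], due to Voevodsky [V2] in characteristic zero. It gives the following statement.

> For $X$ separated of finite type over $k$, the natural map from $M(X)$ to the $\mathbb A^1$-localization of the sheaf of finite correspondences $\Lambda_{tr}(X)$ is invertible.

It is proved there for $\mathbb Z_{(\ell)}$-algebras with $\ell\ne p$, and follows for $\Lambda$ by localization.

In this section and the next, $\Gamma$ is a finite group. A *$\Gamma$-variety* is a smooth quasi-projective scheme with a $\Gamma$-action.

**Lemma 3.1.** *Let $\Gamma_i$ be subgroups whose indices generate the unit ideal of $\Lambda$. On $\Gamma$-varieties, the functor $X\mapsto M(X/\Gamma)$ is a retract of $X\mapsto\bigoplus_iM(X/\Gamma_i)$. This applies to the family of all $\ell$-subgroups, for all primes $\ell\ne p$.*

*Proof.* The formula $x\mapsto\sum_{\gamma\in\Gamma_i\backslash\Gamma}\gamma x$ defines a morphism from the normal scheme $X/\Gamma$ to a symmetric power of $X/\Gamma_i$. By [SV, Theorem 6.8] it gives a map $\Lambda_{tr}(X/\Gamma)\to\Lambda_{tr}(X/\Gamma_i)$, natural in $X$. Its composite with the projection is multiplication by $[\Gamma:\Gamma_i]$. Take a suitable linear combination. ∎

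We will use the following standard fact.

**(Q)** The strict henselization of $X/\Gamma$ at the image of a geometric point $x$ is the ring of invariants of $\mathcal O^{sh}_{X,x}$ under the stabilizer of $x$.

The next lemma is a form of Morel–Voevodsky purity [MV] for quotients.

**Lemma 3.2.** *Let $D$ be a smooth invariant closed subscheme of a $\Gamma$-variety $X$, with normal bundle $N$. Let $\widetilde X\to\mathbb A^1$ be the deformation to the normal bundle, with fibres $X$ at $1$ and $N$ at $0$. Then both maps*
$$M\big(X/\Gamma,(X\setminus D)/\Gamma\big)\to M\big(\widetilde X/\Gamma,(\widetilde X\setminus (D\times\mathbb A^1))/\Gamma\big)\leftarrow M\big(N/\Gamma,(N\setminus D)/\Gamma\big)$$
*are invertible.*

*Proof.* By Lemma 3.1 we may assume $|\Gamma|$ invertible in $k$. By Mayer–Vietoris we may assume $X$ affine.

The assertion is unchanged on passing to an equivariant étale $g:X'\to X$ with $g^{-1}(D)\cong D$. To see this, remove the closed sets $g^{-1}(X^\gamma)\setminus X'^\gamma$, which miss $D$. Then $g$ preserves stabilizers, so $g/\Gamma$ is étale by (Q). It is bijective on geometric points over the image of $D$, so excision applies. The same holds for the induced map of deformation spaces.

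Embed $X$ equivariantly in a representation $\mathbb V$. Choose equivariant splittings $\mathbb V|_X=T_X\oplus N'$ and $T_X|_D=T_D\oplus N$. Addition defines maps $N\to\mathbb V$ and $N'\to\mathbb V$, and the second is étale along the zero section. The projections of $N\times_{\mathbb V}N'$ to $N$ and to $X$ are étale along the diagonal copy of $D$: the first by base change, the second by computing tangent spaces.

After shrinking, this is a common neighbourhood of $D$ of the kind just considered. So we may assume $X=N$. Then $\widetilde X=N\times\mathbb A^1$, and the claim is homotopy invariance. ∎

## 4. Symmetric powers

Let $Y$ be smooth and affine, with all components of positive dimension, and let $d\ge2$. Put
$$E=\pi_0(Y),\qquad C=E\times\mathbb A^1,\qquad W=\mathrm{Sym}^dC,\qquad S=\mathrm{Sym}^d(Y\times\mathbb A^1).$$
The smooth scheme $W$ parametrizes effective divisors $\xi$ of degree $d$ on the curve $C$.

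Let $H\to W$ parametrize pairs $(\xi,\varphi)$, where $\varphi:\xi\to Y$ is a morphism over $E$. This is a Weil restriction along the universal divisor, so it is smooth and affine over $W$. Its geometric fibres are products of jet schemes of smooth connected varieties. They are therefore non-empty and irreducible.

Evaluation gives a $\Sigma_d$-equivariant map $H\times_WC^d\to(Y\times\mathbb A^1)^d$. Since $H$ is flat over $W$, taking quotients gives a $W$-morphism $H\to S$.

**Proposition 4.1.** *The map $H\to S$ is an $L$-equivalence.*

For $j=0,1$, let $V_j\subset C^d$ be the open set of tuples with at least $d-j$ distinct entries. Put $W_j=V_j/\Sigma_d$, and let $H_j$, $S_j$ be its preimages. For a scheme $X$ over $E^d$ and an open $V\subset C^d$, put
$$X_V=X\times_{E^d}V\subset X\times\mathbb A^d.$$
Thus $S_j=(Y^d)_{V_j}/\Sigma_d$. The next two lemmas say that, after applying $L$, the singular scheme $S$ behaves as if it were smooth over $W$.

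**Lemma 4.2.** $L(S,S_1)=0$.

*Proof.* Order the set partitions $\pi$ of $\{1,\dots,d\}$ so that coarser partitions are larger. The *rank* of $\pi$ is $d$ minus its number of blocks. Let $\Sigma_\pi\subset\Sigma_d$ be the subgroup preserving each block. Let $\pi(\sigma)$ be the partition into cycles of a permutation $\sigma$.

Define an *arrangement* to be a $\Sigma_d$-variety $X$, equivariantly over $E^d$, with smooth closed subschemes $X_\pi$ such that:

- (i) $X_\pi=X$ in rank $0$, $\sigma X_\pi=X_{\sigma\pi}$, and $X_\pi\cap X_{\pi'}=X_{\pi\vee\pi'}$ as schemes;
- (ii) $\Sigma_\pi$ acts trivially on $X_\pi$;
- (iii) $X^\sigma=X_{\pi(\sigma)}$ whenever the order of $\sigma$ is invertible in $k$.

The scheme $Y^d$ with its diagonals is an arrangement. We show that
$$\Theta(X):=L\big((X\times\mathbb A^d)/\Sigma_d,\ X_{V_1}/\Sigma_d\big)$$
vanishes for every arrangement. We use induction on the largest rank $r$ of a non-empty $X_\pi$, starting with $X=\emptyset$.

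Let $D$ be the union of the $X_\pi$ of rank $r$. By (i) this union is disjoint. By (i), (iii) and maximality of $r$:

$(*)$ *If $\pi$ has rank $r$, and $\sigma$ has order invertible in $k$ and fixes a geometric point of $X_\pi$, then $\sigma\in\Sigma_\pi$.*

*Reduction to $D$.* The normal bundle $N$ of $D$ is again an arrangement. Take $N_{\pi'}$ to be the union of the normal bundles of $X_\pi$ in $X_{\pi'}$, over all $\pi\ge\pi'$ of rank $r$. Property (i) follows by intersecting tangent spaces, and (ii) is clear. Property (iii) follows from $(*)$ and the exactness of taking $\sigma$-invariants.

The arrangements $X\setminus D$ and $N\setminus D$ have smaller largest rank, so $\Theta$ vanishes on them. Lemma 3.2, applied to $D\times\mathbb A^d\subset X\times\mathbb A^d$ and to $D_{V_1}\subset X_{V_1}$, now gives $\Theta(X)\cong\Theta(N)$. Scaling the fibres of $N$ gives $\Theta(N)\cong\Theta(D)$.

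*Vanishing for $D$.* The scheme $(D\times\mathbb A^d)/\Sigma_d$ is a disjoint union of quotients
$$\big(X_\pi\times(\mathbb A^d/\Sigma_\pi)\big)\big/\Gamma_\pi,\qquad\Gamma_\pi=\mathrm{Stab}(\pi)/\Sigma_\pi.$$
Here $\mathbb A^d/\Sigma_\pi$ is an affine space, by the theorem on symmetric functions.

For $\ell\ne p$, an element of $\ell$-power order of $\Gamma_\pi$ lifts to one of $\mathrm{Stab}(\pi)$. So by $(*)$, every $\ell$-subgroup of $\Gamma_\pi$ acts freely on $X_\pi$. The quotient of $X_\pi\times(\mathbb A^d/\Sigma_\pi)$ by such a subgroup is therefore smooth. The closed subset removed in the definition of $\Theta$ has codimension at least $2$. Lemmas 2.4(a) and 3.1 give $\Theta(D)=0$. ∎

**Lemma 4.3.** *The map $L(S_1,S_0)\to L(W_1,W_0)$ is invertible.*

*Proof.* Let $\Gamma=\Sigma_2\times\Sigma_{d-2}$, and let $E'\subset E^d$ be defined by $e_1=e_2$. Let $V\subset C^d$ be the open set of tuples over $E'$ whose only possible coincidence is $c_1=c_2$. Put $V'=V\cap V_0$.

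For a $\Gamma$-variety $X$ over $E'$ with non-empty connected geometric fibres, put
$$\Psi(X)=L(X_V/\Gamma,\ X_{V'}/\Gamma).$$

By (Q), the maps $(Y^d)_V/\Gamma\to S_1$ and $V/\Gamma\to W_1$ are étale. They are bijective on geometric points over $S_1\setminus S_0$ and $W_1\setminus W_0$. By excision, we must show that $\Psi(X)\to\Psi(E')$ is invertible for $X=(Y\times_EY)\times Y^{d-2}$.

We first claim that $\Psi$ inverts a morphism $X'\to X''$ in each of three cases.

1. *$\Sigma_2$ acts freely on $X'$ and $X''$.* Then $\Gamma$ acts freely on $X'_V$, so the quotient is smooth. Its geometric boundary divisors are the $\Gamma$-invariant boundary divisors on $X'_V$. By pull-back, these are the $\Gamma$-invariant divisors on $V_{\bar k}$ supported outside $V'_{\bar k}$. The same holds for $X''$, and Lemma 2.4(b) applies.
2. *$\Sigma_2$ acts trivially on both.* Then $X'_V/\Sigma_2=X'\times_{E'}(V/\Sigma_2)$. The scheme $V/\Sigma_2$ is smooth, and $\Sigma_{d-2}$ acts freely on it. Argue as in case 1.
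3. *$p=2$.* By Lemma 3.1 we may replace $\Gamma$ by $\Sigma_{d-2}$, which acts freely on $V$. Argue as in case 1.

Case 3 proves the lemma for $p=2$. Suppose $p\ne2$, and let $D\subset X$ be the locus $y_1=y_2$. In the notation of Lemma 3.2, $\Sigma_2$ acts on the fibres of $N$ by $-1$. So it acts freely on $X\setminus D$, on $\widetilde X\setminus(D\times\mathbb A^1)$ and on $N\setminus D$. All three have non-empty connected geometric fibres over $E'$.

By case 1, $\Psi$ inverts the two maps between these three schemes. Lemma 3.2 then gives
$$\Psi(X)\xrightarrow{\sim}\Psi(\widetilde X)\xleftarrow{\sim}\Psi(N).$$
Finally, $\Psi(N)\cong\Psi(D)$ by homotopy invariance, and $\Psi(D)\cong\Psi(E')$ by case 2. All these maps lie over $\Psi(E')$. ∎

*Proof of Proposition 4.1.* Over $V_0$ the divisor $\xi$ consists of $d$ disjoint sections, so $H_0\cong S_0$.

Since $H\to W$ is smooth with irreducible geometric fibres, Lemma 2.4 gives $L(H,H_1)=0$ and $L(H_1,H_0)\cong L(W_1,W_0)$. With Lemma 4.3 this yields $LH_1\cong LS_1$. With Lemma 4.2 it yields $LH\cong LS$. ∎

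The geometric components of $H$, of $S$ and of $\mathrm{Alb}\,Y$ are indexed by multidegrees $(d_\alpha)$, where $\alpha$ runs over the components $Y_\alpha$ of $Y_{\bar k}$. Call a multidegree *large* if every $d_\alpha\ge2$. Summation gives maps $H\to S\to\mathrm{Alb}\,Y$ preserving multidegrees.

**Proposition 4.4.** *Let $Y$ be NS-local. In each large multidegree, the map from the component of $H_{\bar k}$ to the component of $(\mathrm{Alb}\,Y)_{\bar k}$ induces isomorphisms on $\mathrm{Alb}$ and on $\mathrm{NS}$.*

*Proof.* Assume $k=\bar k$, and let $H$ and $W$ now denote the given components. Thus $W$ is an affine space. Choose base points in the $Y_\alpha$, and put
$$X=\prod_\alpha Y_\alpha^{d_\alpha},\qquad\Sigma=\prod_\alpha\Sigma_{d_\alpha},\qquad A=\prod_\alpha\mathrm{Alb}^0Y_\alpha.$$
Our map becomes $h:H\to A$. Let $a:X\to A$ be the summation map.

We have $H_0=(X\times V_0)/\Sigma$ with $V_0$ open in $\mathbb A^d$, and $h|_{H_0}$ is induced by $a$. The constant maps to the base points give a section $e:W\to H$.

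*Albanese.* Let $g:H\to G$ be a morphism to a semi-abelian variety. The map $ge$ is constant because $W$ is an affine space, so we may assume $ge=0$. By (A1), the pull-back of $g$ to $X\times V_0$ comes from a homomorphism $\prod_\alpha(\mathrm{Alb}^0Y_\alpha)^{d_\alpha}\to G$. This homomorphism is $\Sigma$-invariant, so it factors uniquely through $A$. Hence $\mathrm{Alb}^0H=A$.

*An injection $\mathrm{Pic}\,H\hookrightarrow(\mathrm{Pic}\,X)^\Sigma$.* Let $\kappa=k(W)$ and $\kappa'=k(\mathbb A^d)$. Every vertical prime divisor of $H$ is pulled back from $W$, and so is principal. Hence $\mathrm{Pic}\,H=\mathrm{Pic}\,H_\kappa$.

The extension $\kappa'/\kappa$ is Galois with group $\Sigma$, and $H_{\kappa'}=X_{\kappa'}$. By Rosenlicht's lemma,
$$\mathcal O(X_{\kappa'})^\times=\kappa'^\times\times\prod_\alpha\big(\mathcal O(Y_\alpha)^\times/k^\times\big)^{d_\alpha}$$
as $\Sigma$-modules. The second factor is a permutation lattice, so $H^1(\Sigma,\mathcal O(X_{\kappa'})^\times)=0$. The Hochschild–Serre sequence embeds $\mathrm{Pic}\,H$ in $(\mathrm{Pic}\,X_{\kappa'})^\Sigma$. This group is $(\mathrm{Pic}\,X)^\Sigma$, because $\kappa'/k$ is purely transcendental.

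*The map $a^*:\mathrm{Pic}\,A\to(\mathrm{Pic}\,X)^\Sigma$ is bijective.* By (A2), it induces a bijection $\mathrm{Pic}^0A\to(\mathrm{Pic}^0X)^\Sigma$.

Put $B_\alpha=B_{Y_\alpha}$ and $B=\prod B_\alpha$. Let $\alpha(i)$ be the label of the $i$-th factor of $X$. Since $\mathrm{NS}(Y_\alpha)=0$, (A3) describes a class in $\mathrm{NS}(X)$ as a family
$$\phi_{ij}:B_{\alpha(i)}\to B_{\alpha(j)}^\vee\quad(i\ne j),\qquad\phi_{ji}=\phi_{ij}^\vee.$$
The class is $\Sigma$-invariant exactly when $\phi_{ij}$ depends only on $(\alpha(i),\alpha(j))$. Every pair of labels occurs, because all $d_\alpha\ge2$. So the invariant classes are the symmetric homomorphisms $B\to B^\vee$. By (A3), $a^*:\mathrm{NS}(A)\to\mathrm{NS}(X)^\Sigma$ is bijective, and the claim follows.

Since $a^*$ factors through the injection above, $h^*:\mathrm{Pic}\,A\to\mathrm{Pic}\,H$ is bijective. It is bijective on $\mathrm{Pic}^0$ by (A2), and hence on $\mathrm{NS}$. ∎

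**Theorem 4.5.** *If $Y$ is affine and NS-local, then $\Omega\Lambda_{tr}(Y)\to\Omega\,\mathrm{Alb}(Y)_\Lambda$ is an $L$-equivalence in $\mathcal H$.*

*Proof.* We may assume $Y\neq\emptyset$. Let $S(Y)\subset\coprod_d\mathrm{Sym}^dY$ and $A(Y)\subset\mathrm{Alb}\,Y$ be the unions of the components of large multidegree.

The projection $S(Y\times\mathbb A^1)\to S(Y)$ is an $\mathbb A^1$-homotopy equivalence. Apply Propositions 4.1 and 4.4 to $Y\times\mathbb A^1$, together with Lemma 2.4(c). This shows that $S(Y)\to A(Y)$ is an $L$-equivalence.

Adjoin a zero element to obtain cancellative commutative monoids $S^+$ and $A^+$. We have $S(Y)^j=S(Y\sqcup\dots\sqcup Y)$, and likewise for $A$. So $(S^+)^n\to(A^+)^n$ is an $L$-equivalence for every $n$.

Let $R$ be a cancellative commutative monoid, acting on $R\times R$ by diagonal translation. The nerve of the action category has $n$-simplices $R^{n+2}$. Its components are filtered preorders, indexed by $R^{gp}$. Hence $|R^{\bullet+2}|\simeq R^{gp}$. Applying this on stalks shows that $(S^+)^{gp}\to(A^+)^{gp}$ is an $L$-equivalence. It remains one after tensoring with $\Lambda$, which is a filtered colimit along multiplication maps.

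There is an effective zero-cycle on $Y$ of large multidegree. Adding multiples of it shows that $(A^+)^{gp}=\mathrm{Alb}\,Y$ and $(S^+)^{gp}=(\coprod_d\mathrm{Sym}^dY)^{gp}$. By [SV, Theorem 6.8], the latter becomes $\Lambda_{tr}(Y)$ after tensoring with $\Lambda$, and summation becomes the Albanese map. ∎

## 5. Proof of Theorem A

**Step 1: $\Omega F$ preserves $L$-equivalences.** For $\mathcal X\in\mathcal H$, the object $L\mathcal X$ is connective, by Lemma 2.4(b) and passage to colimits. So the unit of $(L,\rho)$ gives a natural map
$$\eta_{\mathcal X}:\Omega F\mathcal X\to\Omega\rho L\mathcal X.$$
Both sides preserve filtered colimits and geometric realizations. By Theorem 4.5, $\eta_Y$ is an $L$-equivalence for affine NS-local $Y$.

These schemes are closed under finite coproducts. By (A4), every object of $\mathcal H$ is a geometric realization of coproducts of them. Hence every $\eta_{\mathcal X}$ is an $L$-equivalence.

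If $f$ is an $L$-equivalence, then $\Omega\rho Lf$ is invertible. Therefore $\Omega Ff$ is an $L$-equivalence.

**Step 2: $\rho$ is fully faithful.** Let $Y$ be affine and NS-local, and let $u:\Lambda_{tr}(Y)\to\mathrm{Alb}(Y)_\Lambda$ be the Albanese map. By Theorem 4.5 and Step 1, every $(\Omega F)^n\Omega u$ is an $L$-equivalence. This says that $L$ inverts the $\mathbb A^1$-localization of $(F\Omega)^{n+1}u$ for all $n\ge0$.

For connective $K$, the bar resolution $|(F\Omega)^{\bullet+1}K|\to K$ is an equivalence. Indeed it splits after applying $\Omega$, which is conservative and preserves realizations. So $L$ inverts $M(Y)\to\mathrm{Alb}(Y)_\Lambda$.

This map is the unit of $(L,\rho)$ at $M(Y)$. By the triangle identity, the counit $L\rho\to\mathrm{id}$ is invertible at $[\mathrm{Alb}\,Y]$. These objects generate $D(\mathcal A)$, and $L\rho$ preserves colimits. So the counit is invertible, and $\rho:D(\mathcal A)\to\mathrm{DM}$ is fully faithful.

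**Step 3: parts (1) and (2).** Every object of $\mathcal A$ is a cokernel of a map between sums of objects $[G]$. By Step 2, $\rho$ therefore identifies $\mathcal A$ with $\mathrm{HI}_1$. The closure properties follow from exactness, preservation of sums, and the equality of the $\mathrm{Ext}^1$ groups.

The image of $D(\mathcal A)$ is a localizing subcategory generated by the $G_\Lambda$, so it is $\mathrm{DM}_1$. Being reflective, it is also closed under limits.

Its objects have homology in $\mathrm{HI}_1$. Conversely, it contains every bounded complex with such homology. It then contains the unbounded ones, since finite Nisnevich cohomological dimension gives
$$K\simeq\operatorname*{colim}_n\ \lim_m\ \tau_{\le m}\tau_{\ge-n}K.$$

Finally, $L$ preserves compact objects because $\rho$ preserves sums. The remaining assertions of (2) follow from Proposition 2.3 and Step 2.

**Step 4: part (3).** For a smooth affine curve $C$, the motive $M(C)$ is the relative Picard sheaf $\mathrm{Alb}(C)_\Lambda$ [V1, §3.4]. So $\mathrm{DM}_{\le1}\subset\mathrm{DM}_1$.

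We check that every $\mathcal F\in\mathrm{HI}^{\text{ét}}_{\le1}$ lies in $\mathrm{HI}_1$ when viewed as a Nisnevich sheaf. By [ABV, 1.3.8], $\mathcal F$ is a filtered colimit of étale quotients $(G/\Pi)\otimes\Lambda$, with $G\in\mathcal G$ and $\Pi\subset G$ a lattice. So we may assume it is such a quotient.

Let $k'/k$ be a finite Galois extension splitting $\Pi$, and put $\mathcal F'(X)=\mathcal F(X_{k'})$. For smooth $X$ we have $H^1_{\text{ét}}(X_{k'},\Pi_\Lambda)=0$. Hence $\mathcal F'$ is the presheaf cokernel of $(R_{k'/k}\Pi)_\Lambda\to(R_{k'/k}G)_\Lambda$, and lies in $\mathrm{HI}_1$. So does $\mathcal F=(\mathcal F')^{\mathrm{Gal}(k'/k)}$, which is the kernel of a map from $\mathcal F'$ to a finite sum of copies of itself.

We obtain an inclusion $j:\mathrm{HI}^{\text{ét}}_{\le1}\to\mathrm{HI}_1$. Étale sheafification $a$ is an exact left adjoint with $aj=\mathrm{id}$. Thus $a\circ\mathrm Rj=\mathrm{id}$, and $\mathrm Rj$ is fully faithful. Therefore $\mathrm R\iota=\rho\circ\mathrm Rj$ is fully faithful, and its left adjoint is $a\circ L$.

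For $\Lambda=\mathbb Q$, Nisnevich and étale sheaves with transfers coincide, so $j$ is an equivalence. Then $\mathrm{DM}_1=\mathrm{DM}_{\le1}$ by [ABV, Theorem 2.4.1]. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *Let $B$ and $B'$ be complex abelian varieties. There is a smooth projective curve with Jacobian $J$ and an embedding $B\subset J$ such that $\mathrm{Hom}(B',J/B)=0$.*

*Proof.* Take a smooth surface $X\subset B^\vee\times\mathbb P^3$ cut out by general very ample divisors, so that $\mathrm{Pic}^0X=B$. Take a Lefschetz pencil of curves $C_t$ on $X$. By weak Lefschetz, $B$ embeds in $J(C_t)$. The rational first homology of the quotient $Q_t$ is the vanishing cohomology, on which the intersection form is non-degenerate.

By the Picard–Lefschetz formula, a vector of this space with finite monodromy orbit is orthogonal to every vanishing cycle. It is therefore zero.

The relative scheme of homomorphisms $B'\to Q_t$ has countably many components, each quasi-finite over the base. A non-zero component dominating the base would give a non-zero vector with finite orbit. So $\mathrm{Hom}(B',Q_t)=0$ for all but countably many $t$. ∎

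*Proof of B(1).* Let $\mathcal T\supset\mathrm{DM}_{\le1}$ be reflective and localizing. It is closed under products. It contains the constant sheaves, $(\mathbb G_m)_\Lambda$ and all Jacobians. Over $\mathbb C$, every $G_\Lambda$ is an iterated extension of a constant sheaf, an abelian variety and a split torus. So it suffices to show that $B_\Lambda\in\mathcal T$ for every abelian variety $B$.

By Lemma 6.1, choose inductively embeddings $B\subset J_i$ into Jacobians, for $i\in\mathbb N$, such that no two quotients $J_i/B$ share a simple isogeny factor. Put $R=\Lambda^{\mathbb N}/\Lambda^{(\mathbb N)}$, and consider the natural map
$$B_\Lambda\otimes R\longrightarrow\Big(\prod_iJ_{i,\Lambda}\Big)\Big/\Big(\bigoplus_iJ_{i,\Lambda}\Big).\tag{2}$$
Abelian varieties have no higher Nisnevich cohomology on smooth schemes. So the product of sheaves is also the product in $\mathrm{DM}$, and the target lies in $\mathcal T$.

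For pointed connected smooth $X$ we have $J_i(X)=J_i(\mathbb C)\oplus\mathrm{Hom}(B_X,J_i)$. For all but finitely many $i$, the second summand equals the finitely generated free group $\mathrm{Hom}(B_X,B)$. Thus (2) is bijective on sections vanishing at the base point. Its kernel and cokernel are therefore constant, and $B_\Lambda\otimes R\in\mathcal T$.

The module $R$ is torsion-free. For each prime $\ell$ not invertible in $\Lambda$, the quotient $R/\ell$ is a non-zero $\mathbb F_\ell$-vector space. Hence $B_\Lambda\otimes^{\mathbf L}\mathbb Z/\ell\in\mathcal T$, and so $B_\Lambda\otimes^{\mathbf L}\mathbb Q/\Lambda\in\mathcal T$. Also $B\otimes\mathbb Q\in\mathcal T$, being a summand of $J_1\otimes\mathbb Q$. It follows that $B_\Lambda\in\mathcal T$. Together with Theorem A, this proves B(1). ∎

The next lemma uses weight structures, as does the construction in [Vo]. Let $\mathcal C_n$ be the category of summands of motives of smooth projective schemes of dimension at most $n$.

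**Lemma 6.2.** *Suppose $\operatorname{char}k=0$ and $\mathrm{DM}_{\le n}$ is reflective. For each smooth projective $X$ there is a map $M(X)\to M(Y)$, with $Y$ smooth projective of dimension at most $n$, through which every map from $M(X)$ to an object of $\mathcal C_n$ factors.*

*Proof.* By resolution of singularities and Gysin triangles, $\mathcal C_n$ generates $\mathrm{DM}_{\le n}$. The reflection $K$ of $M(X)$ is compact, so it lies in the thick subcategory generated by $\mathcal C_n$.

For Chow motives, $\mathrm{Hom}(P,P'[i])=0$ when $i>0$ [V1]. By [Bo, 4.3.2 and 5.2.2], the thick subcategory therefore has a bounded weight structure with heart $\mathcal C_n$.

Choose a triangle $K'\to K\to K''$, where $K'$ is built by extensions from the $\mathcal C_n[i]$ with $i\le0$, and $K''$ from those with $i>0$. Then $\mathrm{Hom}(K,K'')=\mathrm{Hom}(M(X),K'')=0$, so $K$ is a retract of $K'$.

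There is also a triangle $K_-\to K'\to P_0$, with $P_0\in\mathcal C_n$ and $K_-$ built from the $\mathcal C_n[i]$ with $i<0$. Every map from $K'$ to an object of $\mathcal C_n$ factors through $P_0$. Write $P_0$ as a summand of some $M(Y)$. The composite $M(X)\to K\to K'\to P_0\to M(Y)$ has the required property. ∎

*Proof of B(2).* The positive cases are [ABV, 2.3.3 and 2.4.1].

*The case $n=1$, $\Lambda\ne\mathbb Q$.* We use the link between summands of Jacobians and curve classes found in [BG, Voi], through two results.

- Every integral Hodge class in $H_2$ of a product of Jacobians is algebraic (Beckmann–de Gaay Fortman [BG]).
- Let $(B,\theta)$ be a very general principally polarized abelian variety of dimension $g$, and put $\gamma=\theta^{g-1}/(g-1)!$. If $m\gamma$ is algebraic, then every prime $\ell\le g/2$ divides $m$ (Engel–Schreieder [ES]; the case $\ell=2$ is [EGS]).

Choose a prime $\ell$ not invertible in $\Lambda$, and take such a $B$ with $g=2\ell$. Suppose $\mathrm{DM}_{\le1}$ is reflective. Let $M(B)\to M(Y)$ be as in Lemma 6.2, and let $J_0$ be the product of the Jacobians of the components of $Y$. By Lemma 6.1, choose a Jacobian $J\supset B$ with $\mathrm{Hom}(J_0,J/B)=0$.

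Since $J_\Lambda\in\mathcal C_1$, the map $M(B)\to J_\Lambda$ factors through $M(Y)$. By the universal property of $\mathrm{Alb}$, the inclusion $B\subset J$ factors through $J_0$ after tensoring homomorphisms with $\Lambda$. But every homomorphism $J_0\to J$ lands in $B$. Clearing denominators gives homomorphisms
$$B\xrightarrow{u}J_0\xrightarrow{v}B,\qquad vu=m,\qquad\ell\nmid m.$$
The Hodge class $u_*\gamma$ is algebraic. Hence so is $v_*u_*\gamma=m^2\gamma$, a contradiction.

*The case $n\ge2$, over any field of characteristic zero.* Schoen [Sc] constructed a smooth projective threefold $X_0$ over a number field whose Griffiths group over $\overline{\mathbb Q}$ has infinite rank. Put $X=(X_0\otimes_{\mathbb Q}k)\times\mathbb P^{n-2}$. Cycles modulo algebraic equivalence inject under extensions of algebraically closed fields. By the projective bundle formula, $\mathrm{CH}^n(X_{\bar k})/\mathrm{alg}$ has infinite rank.

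Suppose $\mathrm{DM}_{\le n}$ is reflective, and apply Lemma 6.2. For every finite extension $k'/k$, the motive $M(\operatorname{Spec}k')(n)[2n]$ lies in $\mathcal C_n$. So a single correspondence induces surjections $\mathrm{CH}^n(Y_{k'})_\Lambda\to\mathrm{CH}^n(X_{k'})_\Lambda$ for all $k'$.

Hence $\mathrm{CH}^n(X_{\bar k})_\Lambda/\mathrm{alg}$ is a quotient of $\mathrm{CH}^n(Y_{\bar k})_\Lambda/\mathrm{alg}$. The latter has finite rank because $\dim Y\le n$. This is a contradiction. ∎
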